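\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\smt}{\operatorname{smt}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
\large\bf Steiner minimal trees on lattices near the triangular lattice
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Steiner constant of a planar lattice is the length per point of a shortest network connecting a large piece of it. We determine this constant exactly for every lattice in a neighbourhood of the triangular lattice. We also determine the shape of the shortest networks. Up to a boundary term they consist of zigzag trees, whose size tends to infinity as the lattice approaches the triangular one.

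For the triangular lattice itself, we find the exact length of a Steiner minimal tree of every parallelogram array. The lower bounds come from a Crofton-type formula, in which length is obtained by counting the pieces of a tree in small hexagons centred at the lattice points.
\end{abstract}

\section{Introduction}

\subsection{On Steiner trees of lattices}

Let $\smt(X)$ be the length of a Steiner minimal tree of a finite set $X\subset\mathbb R^2$, that is, of a shortest connected network containing $X$. Its computation is NP-hard \cite{ggj}, and exact values are known for few infinite families of sets. Ladders were treated in \cite{cg78} and zigzag lines in \cite{dhw}.

Given a lattice $\Lambda$ and $Q_R=[-R,R]^2$, we call
\[
s(\Lambda)=\lim_{R\to\infty}\frac{\smt(\Lambda\cap Q_R)}{\#(\Lambda\cap Q_R)}
\]
the Steiner constant of $\Lambda$. For the square lattice, Chung, Gardner and Graham \cite{cgg} conjectured the optimal trees of square arrays. The problem was solved for all rectangular arrays in \cite{b96,b97}, and it follows that $s(\Z^2)=(1+\sqrt3)/3$.

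For the triangular lattice with unit edges the constant is $\sqrt3/2$. The lower bound is the hexagonal-tree argument of Du and Hwang \cite{dh}, which does not depend on the disputed part of their paper (see \cite{it}). Chinese checkerboards are studied in \cite{hd}. The triangular lattice is also the standard example for the largest Steiner tree of $n$ points in a square \cite{cg81}.

If we leave aside very elongated lattices, where it suffices to join neighbours along rows, we know of no other lattice whose constant has been determined. The difficulty is the lower bound. Near the triangular lattice, the hexagonal-tree argument loses a term of first order in the strain, whereas the constant turns out to vary only at second order. Moreover, no bound on the size of the full components is available.

\subsection{Roadmap}

Section \ref{back} fixes the notation and states the Crofton-type formula. Section \ref{near} gives the constant of every lattice close to the triangular one (Theorem \ref{main}) and describes the optimal trees (Corollary \ref{cor}). Section \ref{arr} solves the checkerboard problem for parallelogram arrays of the triangular lattice (Theorem \ref{array}). Section \ref{disc} discusses the scope of the results. All proofs are in the Appendix.

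\section{Background}\label{back}

\subsection{Notations}

We identify the plane with $\C$ and put
\[
\omega=e^{2\pi i/3},\qquad \Lambda_0=\Z[\omega],\qquad \nu_j=i\omega^j\quad(j\in\Z/3\Z).
\]
The lattice $\Lambda_0$ divides the plane into equilateral triangles of side $1$. An \emph{up} triangle with centre $c$ has vertices $p_j=c+\nu_j/\sqrt3$, and a \emph{down} triangle has vertices $p_j=c-\nu_j/\sqrt3$.

For $b\in\C$ with $|b|<1$, let
\[
M_bz=z+b\bar z,\qquad \Lambda_b=M_b\Lambda_0,\qquad G=G(b)=\max_l|\Im(b\omega^l)|.
\]
Every lattice is similar to some $\Lambda_b$, and $\frac{\sqrt3}2|b|\le G\le|b|$. The Euclidean length of a network $\T$ is $|\T|$. The letter $C$ and the symbol $O(\cdot)$ involve absolute constants, while $O_b(\cdot)$ may depend on $b$.

\subsection{Full Steiner trees}

A \emph{full Steiner tree} is a tree with straight edges whose vertices are leaves or \emph{Steiner points}. At a Steiner point three edges meet at $120^\circ$. A Steiner minimal tree of $X$ splits at the points of $X$ into full Steiner trees with leaves in $X$, called its full components \cite{gp}. If these have $k_1+1,k_2+1,\dots$ leaves, then $\sum k_h=\#X-1$.

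For each full Steiner tree there is an angle $\alpha$, with $|\alpha|\le\pi/6$, such that the edges leave each Steiner point in the three directions $e^{i\alpha}\nu_j$ or in the three opposite directions. An edge ending at a leaf is a \emph{leg}. The other edges are \emph{inner}.

\subsection{A Crofton-type formula}

Let $N(v)=\frac2{\sqrt3}\max_j|\langle v,\nu_j\rangle|$. This is the norm whose unit ball is the hexagon spanned by the shortest vectors of $\Lambda_0$. For $p\in\Lambda_0$, the function $\varphi_p(z)=(1-N(z-p))_+$ is the barycentric coordinate of $p$ in each triangle containing $p$.

\begin{definition}
Let $T$ be a polygonal tree with leaves in $\Lambda_0$. For $p\in\Lambda_0$ and $0<t<1$, let $c_p(t)$ be the number of components of $T\cap\{\varphi_p>t\}$. If $p$ is a leaf, the component containing $p$ is not counted. We put
\[
m_p=\int_0^1c_p(t)\,dt,\qquad m=\sum_pm_p .
\]
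\end{definition}

\begin{lemma}\label{crofton}
If $T$ has $k+1$ leaves, then its length in the norm $N$ is $N(T)=k+m$.
\end{lemma}

The consequence $|T|\ge\frac{\sqrt3}2N(T)\ge\frac{\sqrt3}2k$ is the bound of Du and Hwang. We will use the additional information that the excess $m$ is a sum of local terms.

\section{Lattices close to the triangular lattice}\label{near}

\subsection{Zigzags}

Two adjacent rows of $\Lambda_b$, parallel to one of the three edge directions, bound a strip of triangles. The lattice edges crossing the strip form a path that alternates between the two rows. A \emph{$k$-zigzag} is a full Steiner tree whose leaves are $k+1$ consecutive points of such a path, and whose Steiner points lie on a path of the tree. Trees of this type were studied in \cite{dhw}.

For odd $k\ge3$, $l\in\Z/3\Z$ and $\sigma=\pm1$, let
\[
z_b(k,l,\sigma)=\tfrac12\big|\sqrt3\,k+\sigma i\,(1-2b\omega^l)\big|.
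\]

\begin{lemma}\label{zig}
Let $k\ge3$ be odd. Suppose that $b=0$, or that $|b|$ and $1/k$ are smaller than a suitable absolute constant. Then, for all $l$ and $\sigma$, $\Lambda_b$ has a $k$-zigzag of length $z_b(k,l,\sigma)$.
\end{lemma}

\subsection{Main results}

\begin{theorem}\label{main}
There is $\eps_0>0$ such that the following holds for $0<|b|\le\eps_0$. Let
\begin{equation}\label{sb}
s_b=\min\Big\{\frac{z_b(k,l,\sigma)}k:\ k\ge3\text{ odd},\ l\in\Z/3\Z,\ \sigma=\pm1\Big\}.
\end{equation}
Every non-empty finite set $X\subset\Lambda_b$ satisfies
\[
\smt(X)\ge s_b\,(\#X-1),
\]
and $\smt(\Lambda_b\cap Q_R)=s_b\,\#(\Lambda_b\cap Q_R)+O_b(R)$. In particular, $s(\Lambda_b)=s_b$.
\end{theorem}

The lower bound rests on a classification of the efficient full Steiner trees, with no restriction on their size.

\begin{proposition}\label{class}
Let $0<|b|\le\eps_0$, and let $\T$ be a full Steiner tree with $k+1$ leaves in $\Lambda_b$ such that
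\begin{equation}\label{short}
|\T|^2\le\big(\tfrac34-\tfrac52G^2\big)k^2 .
\end{equation}
Then $k\ge 3$ is odd and $\T$ is a $k$-zigzag of length $z_b(k,l,\sigma)$, for some $l$ and $\sigma$.
\end{proposition}

\begin{corollary}\label{cor}
For $0<|b|\le\eps_0$,
\[
s(\Lambda_b)=\frac{\sqrt3}2-\sqrt3\,G^2+O(|b|^3).
\]
In any Steiner minimal tree of $\Lambda_b\cap Q_R$, all but $O_b(R)$ of the lattice points belong to $k$-zigzags that attain the minimum in \eqref{sb}. For these, $k=1/(2\sqrt3\,G)+O(1)$.
\end{corollary}

\section{Arrays in the triangular lattice}\label{arr}

Let $P_{u,v}=\{x+ye^{i\pi/3}:x,y\in\Z,\ 0\le x<v,\ 0\le y<u\}$.

\begin{theorem}\label{array}
For $2\le u\le v$,
\[
\smt(P_{u,v})=
\begin{cases}
\frac{\sqrt3}2(uv-1)&\text{if $uv$ is odd},\\[4pt]
\frac{\sqrt3}2(u-2)v+\sqrt{3v^2-3v+1}&\text{if $uv$ is even}.
\end{cases}
\]
\end{theorem}

The lower bound in the odd case is that of \cite{dh}, and the case $u=2$ is a zigzag line as in \cite{dhw}. We do not know of an earlier treatment of the even case for general $u$.

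\section{Discussion}\label{disc}

The covolume of $\Lambda_b$ is $\frac{\sqrt3}2(1-|b|^2)$. After scaling to unit density, its Steiner constant is therefore
\[
(3/4)^{1/4}\big(1+\tfrac12|b|^2-2G^2+O(|b|^3)\big).
\]
The first correction is the price of the strain for trees made of three-point components. The second is what the long zigzags recover. By Corollary \ref{cor}, no fixed bound on the size of the full components gives the right constant on a whole neighbourhood of $\Lambda_0$.

Theorem \ref{main} is local. The number $\eps_0$ can be extracted from the proof, but it is very small. We do not determine $s(\Lambda)$ for general lattices, nor the worst-case constant of \cite{cg81}.

\section{Appendix}

\subsection*{Sketch of the proofs}

We pull a full Steiner tree back to $\Lambda_0$ and look at the unwanted local maxima of the functions $\varphi_p$, which we call defects. Each defect adds a definite amount to $m$. Away from the defects, every Steiner point occupies its own triangle, and the tree consists of straight zigzag runs. A conservation law shows that all runs have the same handedness. The length is then given by an explicit formula, up to an error controlled by $m$, and this formula is small only for a single run.

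\subsection{Some useful lemmas}

\begin{proof}[Proof of Lemma \ref{crofton}]
In a triangle, the derivatives of the three barycentric coordinates along $v$ are $\pm\frac2{\sqrt3}\langle v,\nu_j\rangle$, with a common sign, and they add up to zero. Hence $\sum_p(\partial_v\varphi_p)_+=N(v)$.

Orient $T$ away from a leaf $p_*$. The integral of $(d\varphi_p)_+$ over $T$ equals the integral over $t$ of the number of upward crossings of the level $t$. Each component of $T\cap\{\varphi_p>t\}$ that does not contain $p_*$ is entered exactly once. Thus
\begin{equation}\label{up}
\int_T(d\varphi_p)_+=
\begin{cases}m_p+1&\text{if $p$ is a leaf other than $p_*$},\\ m_p&\text{otherwise.}\end{cases}
\end{equation}
Summing over $p$ gives the result.
\end{proof}

We will repeatedly use the following consequence of the definition of $m_p$.

\medskip\noindent
(P) \emph{If $\varphi_p\ge t+h$ at two points of $T$, and $\varphi_p\le t$ somewhere on the path joining them, then $m_p\ge h$.}

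\subsubsection{Admissible trees}

A tree $T$ with straight edges and $k+1\ge3$ leaves in $\Lambda_0$ is \emph{admissible} if there are vectors $d_0,d_1,d_2$ with the following properties:
\begin{enumerate}
\item $d_0+d_1+d_2=0$, and the angle between $d_j$ and $\nu_j$ is less than $30^\circ$.
\item Every vertex other than a leaf has degree three. Its edges leave in the directions $d_j$ (a \emph{positive} Steiner point) or in the directions $-d_j$ (a \emph{negative} one).
\end{enumerate}
The tree is \emph{aligned} if the three angles are at most $1^\circ$. There are $k-1$ Steiner points and $k-2$ inner edges. An edge parallel to $d_j$ has \emph{index} $j$, and we name its ends $A,B$ so that $B-A$ is a positive multiple of $d_j$.

In an up triangle, the direction $d_j$ strictly increases the coordinate of $p_j$ and strictly decreases the other two. In a down triangle it does the opposite.

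\begin{definition}
A \emph{defect} is a point $x\in T$ at which some $\varphi_p|_T$ has a positive local maximum, unless $x=p$ is a leaf. A Steiner point is \emph{quiet} if there is no defect within distance $2$ of it, and \emph{regular} if there is none within distance $4$.
\end{definition}

Such local maxima are strict, so a tree with $m=0$ has no defects. A lattice point on $T$ that is not a leaf is a defect. So is a point where an edge of index $j$ crosses a lattice edge perpendicular to $\nu_j$.

There are no other defects. Indeed, let $x\notin\Lambda_0$ and $\varphi_p(x)>0$. If $x$ is not on a lattice edge at $p$, then $\varphi_p$ is affine near $x$ and increases along one of the directions of $T$ at $x$. If $x$ is on such a lattice edge, then $\varphi_p$ increases along the two directions among the $\pm d_j$ that are closest to $p-x$. One of them occurs at $x$, except at the crossings just described.

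\begin{lemma}\label{local}
Let $T$ be admissible.
\begin{enumerate}
\item[(i)] A quiet Steiner point $S$ lies in the interior of a triangle $\Delta(S)$, which is up if $S$ is positive and down if $S$ is negative. Distinct quiet points have distinct triangles.
\item[(ii)] Let $S$ be regular, and let $p_j(S)$ be the vertices of $\Delta(S)$. The edge of index $j$ at $S$ either ends at the leaf $p_j(S)$, or crosses an open side $p_j(S)p_l(S)$ and ends at a quiet Steiner point in the adjacent triangle.
\end{enumerate}
\end{lemma}

\begin{proof}
By central symmetry we may assume that $S$ is positive.

(i) The point $S$ is not in $\Lambda_0$. Suppose that it lies in a closed down triangle. If $S$ is on a side, let $p=p_j$ be the opposite vertex. Otherwise let $p=p_j$ be any vertex. Then $\varphi_p$ increases along the two edges of indices $j\pm1$. Each of the two corresponding branches of $T\setminus\{S\}$ contains a positive local maximum of $\varphi_p$. At most one of these is the leaf $p$, so the other is a defect within distance $2$ of $S$. This contradiction shows that $S$ is interior to an up triangle.

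Now $\varphi_{p_j(S)}$ increases along the edge of index $j$. The $j$-th branch therefore contains a positive local maximum, which must be the leaf $p_j(S)$. So $S$ is the unique point of $T$ that separates the three vertices of $\Delta(S)$ from one another.

(ii) Steiner points within distance $2$ of $S$ are quiet. By (i), the edge does not end at a Steiner point of the closed triangle $\Delta(S)$. Since the coordinate of $p_j(S)$ increases, the edge reaches $p_j(S)$ or crosses an open side at $p_j(S)$. In the first case $p_j(S)$ is a leaf, because it is not a defect.

In the second case the edge enters a down triangle, which it could only leave through the open side perpendicular to $\nu_j$. It cannot end on that side, by (i). It cannot cross it, since this would be a defect. So it ends in the interior.
\end{proof}

For an inner edge as in (ii), write $l=j+\chi$ with $\chi=\pm1$. We call $l$ its \emph{class} and $\chi$ its \emph{sign} at $S$. Legs have sign $0$. The two triangles are exchanged by the point reflection in the midpoint of their common side. Hence class and sign are the same from both ends, and
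\begin{equation}\label{diff}
p_j(A)-p_j(B)=(\nu_j-\nu_l)/\sqrt3 .
\end{equation}

\begin{lemma}\label{sign}
There is $\sigma=\pm1$, depending only on $T$, such that every regular Steiner point is of one of two kinds:
\begin{enumerate}
\item[(a)] it has one leg, and two inner edges of the same class and opposite signs;
\item[(b)] all its inner edges have sign $\sigma$, and their classes are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi_j$ be the sign of the edge of index $j$ at $S$. We cannot have $\chi_j=1$ and $\chi_{j+1}=-1$. In that case both edges would cross the side $p_jp_{j+1}$ and end at different quiet points of the same triangle. So if both signs occur, then $(\chi_j,\chi_{j+1},\chi_{j+2})=(1,0,-1)$ for some $j$. Both inner edges then have class $j+1$, which is case (a).

Next, $\chi_j$ is the sign of $\det(p_j(S)-S,\pm d_j)$, where $\pm$ is the type of $S$. Since $\sum d_j=0$,
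\[
\sum_j\det\big(p_j(S)-S,\pm d_j\big)=\frac1{\sqrt3}\sum_j\det(\nu_j,d_j).
\]
The right side does not depend on $S$. Let $\sigma$ be its sign, chosen arbitrarily if it vanishes. If the non-zero $\chi_j$ are all equal, they equal $\sigma$, and the classes $j+\sigma$ are distinct.
\end{proof}

\subsubsection{The cost of a defect}

\begin{lemma}\label{cost}
Let $T$ be aligned and let $\eta=5\cdot10^{-8}$. Within distance $2$ of every defect there is $q\in\Lambda_0$ with $m_q\ge\eta$.
\end{lemma}

\begin{proof}
A lattice point $q\in T$ that is not a leaf has $m_q\ge1$. For the other defects, the symmetries of $\Lambda_0$ allow us to assume that a nearly vertical edge crosses the real axis at $x\in(0,\frac12]$. Directions are given below up to an error of $1^\circ$. Put $\theta_1=10^{-3}$, $\theta_2=10^{-5}$ and $\theta_3=10^{-7}$.

Suppose first that the edge extends for a length $\theta_3$ on both sides of $x$. On each side, $\varphi_0$ drops by at least $\theta_3/2$ along this length. This gives a component without leaves for an interval of levels of length $\theta_3/2$, so $m_0\ge\eta$.

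Otherwise the edge has an end $S$ with $|S-x|<\theta_3$. By reflection we may assume that $\Im S>0$. Then $S$ is a Steiner point, and its other edges have directions $30^\circ$ and $150^\circ$. We will use \emph{monotone paths}. Given two edge directions $60^\circ$ apart, a path that arrives at a Steiner point in one of them can always leave in the other. It can therefore be continued up to a leaf.

\emph{Case 1: $x\ge\theta_2$.} Let $q=e^{i\pi/3}$. From $S$, follow the monotone paths with directions $\{30^\circ,90^\circ\}$ and $\{150^\circ,90^\circ\}$ for a length $\theta_2/4$. They stay inside the triangle $0,1,q$, and $\varphi_q$ increases by at least $\theta_2/10$ along each. By (P), $m_q\ge\theta_2/10$.

\emph{Case 2: $x<\theta_2$, and the three edges at $S$ have length at least $\theta_1$.} We have $\varphi_0(S)\ge1-3\theta_2$. At the three points at distance $\theta_1$ from $S$ on these edges, $\varphi_0\le1-\theta_1+2\theta_2$. At intermediate levels the component of $S$ contains no leaf, so $m_0\ge\theta_1/2$.

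\emph{Case 3: $x<\theta_2$, and some edge $SS'$ is shorter than $\theta_1$.} Two of the edges at $S$ go upwards, and the third meets the real axis only at $x$. Hence $S'\ne0$, and $S'$ is a Steiner point. Both $S$ and $S'$ are within $2\theta_1$ of $0$.

Let $\pm q$ be the unit lattice vectors nearly perpendicular to $SS'$. From each of $S$ and $S'$ there starts a monotone path with directions $\pm30^\circ$ from $q$, and another with directions $\pm30^\circ$ from $-q$. These four paths end at four different leaves. After replacing $q$ by $-q$ if necessary, neither of the two paths heading towards $q$ ends at $0$.

Each of these two paths therefore advances by $0.3$ in the direction $q$. At that moment it has moved sideways by at most $0.3\tan31^\circ<0.19$, so that
\[
\varphi_q\ge0.3-0.19/\sqrt3-3\theta_1>0.18 .
\]
On $SS'$ we have $\varphi_q\le3\theta_1$. By (P), $m_q\ge0.1$.
\end{proof}

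Call an edge \emph{exceptional} if one of its ends is a Steiner point that is not regular.

\begin{lemma}\label{few}
If $T$ is aligned, the number of exceptional edges and their total length are at most $Cm$.
\end{lemma}

\begin{proof}
The set $F=\{q:m_q\ge\eta\}$ has at most $m/\eta$ elements. Any segment of length $1$ in an edge of index $j$ crosses a lattice line perpendicular to $\nu_j$, and so contains a defect. By Lemma \ref{cost}, every exceptional edge thus lies in the union of the discs of radius $7$ centred at the points of $F$.

Fix $q\in F$. By \eqref{up} and $|v|\le N(v)$, the length of $T$ within distance $8$ of $q$ is at most
\[
L_q=\sum_{|p-q|\le9}(1+m_p).
\]
Hence some circle about $q$, of radius between $7$ and $8$, meets $T$ in at most $L_q$ points. The forest inside it has at most $L_q+C$ leaves, and so at most as many Steiner points. Finally, $\sum_{q\in F}(L_q+C)\le C(\#F+m)\le Cm$.
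\end{proof}

\subsubsection{A formula for the length}

For admissible $T$ and $w\in\C$, define
\[
Z(w)=\sum_{\text{edges}}\bar\nu_j\,M_w(B-A),
\]
where $j$ is the index of the edge. This is a complex form of Maxwell's length formula (see \cite{gp}). If $M_bT$ is a full Steiner tree with directions $e^{i\alpha}\nu_j$, then
\begin{equation}\label{max}
Z(b)=e^{i\alpha}|M_bT|.
\end{equation}
Also, $\Re Z(0)=\frac{\sqrt3}2N(T)=\frac{\sqrt3}2(k+m)$. Since $\sum\nu_j=0$, the Steiner points cancel in $Z(0)$, so $Z(0)\in i\Z[\omega]$. It follows that \emph{$m$ is an integer}.

Assign to each Steiner point $S$ a triangle, up or down according to its type, with vertices $p_j(S)$. For a leaf $p$ put $p_j(p)=p$. For every edge,
\[
B-A=(p_j(A)-A)-(p_j(B)-B)-(p_j(A)-p_j(B)).
\]
Because $\sum\bar\nu_j=\sum\bar\nu_j^2=0$, the first two terms contribute exactly $\sqrt3$ to $Z(w)$ at each Steiner point. Therefore, for any such assignment,
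\begin{equation}\label{alg}
Z(w)=\sqrt3\,(k-1)-\sum_{\text{edges}}\bar\nu_jM_w\big(p_j(A)-p_j(B)\big).
\end{equation}
If an edge satisfies \eqref{diff} with $l=j+\chi$, then $p_j(A)-p_j(B)=\nu_je^{-i\chi\pi/6}$. Using $\bar\nu_j^2=-\omega^j$, its term in the sum is
\begin{equation}\label{term}
e^{-i\chi\pi/6}-w\,\omega^{j}e^{i\chi\pi/6}=\frac{\sqrt3}2-\frac{i\chi}2\,(1-2w\omega^l).
\end{equation}

Let $2y_l$ be the number of regular points of kind (b) that have an edge of class $l$, and let $Y=y_0+y_1+y_2$.

\begin{lemma}\label{formula}
Let $T$ be admissible, and suppose that $T$ is aligned or that $m=0$. There are $E_0,E_1\in\C$ such that, for all $w$,
\[
Z(w)=\frac{\sqrt3}2k+\frac{i\sigma}2\sum_ly_l\,(1-2w\omega^l)+E_0+wE_1,
\]
with $|E_0|+|E_1|\le Cm$ and $\Re E_0=\frac{\sqrt3}2m$. Moreover,
\begin{equation}\label{count}
2y_l-Y\le1+Cm\quad\text{for every }l.
\end{equation}
\end{lemma}

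\begin{proof}
In \eqref{alg}, assign $\Delta(S)$ to each quiet point. To any other Steiner point assign a triangle whose centre is within distance $1$. A leg that is not exceptional contributes $0$, and an inner edge that is not exceptional contributes \eqref{term}.

Take the constant $\sqrt3/2$ out of all $k-2$ inner edges, and share the rest of \eqref{term} equally between the two ends of the edge. The shares cancel at points of kind (a). At points of kind (b) they add up to the displayed sum.

What remains comes from the exceptional edges. Each of them contributes an affine function of $w$, with coefficients bounded by $C(1+\text{its length})$. Lemma \ref{few} bounds $E_0$ and $E_1$ in the aligned case, and there are no exceptional edges if $m=0$. Taking real parts at $w=0$ gives $\Re E_0$.

Let $n_d$ be the number of regular points of kind (b) with $d$ inner edges. Then
\[
2Y=n_1+2n_2+3n_3,\qquad 2y_l\le n_1+n_2+n_3,
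\]
so $2y_l-Y\le(n_1-n_3)/2$. If $k\ge3$, the tree formed by the inner edges has two more vertices of degree one than of degree three. Points of kind (a) have degree two in it, and at most $Cm$ points are not regular. This proves \eqref{count}, which is trivial for $k=2$.
\end{proof}

\begin{lemma}\label{runs}
Let $T$ be admissible with $m=0$ and $k\ge3$. Cut the tree of inner edges at the points of kind (b) into paths, called runs. Then there are $Y$ runs, of which $y_l$ have class $l$, and $Y\equiv k\pmod2$. The Steiner points of a run occupy consecutive triangles of one strip, and the vertices of these triangles are leaves. If $Y=1$, then $T$ has the form of a $k$-zigzag.
\end{lemma}

\begin{proof}
All Steiner points are regular. Along a run the class $l$ is constant, and each run has two ends, which gives the counts. The signs of the $k-2$ inner edges add up to $\sigma Y$, which gives the parity. An edge of class $l$ never crosses a side perpendicular to $\nu_l$, so a run stays in one strip. The remaining assertions follow from Lemma \ref{local}(i) and its proof.
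\end{proof}

\subsection{Proof of Lemma \ref{zig}}

Rotating by $\omega$ and conjugating, we may assume that $l=0$ and $\sigma=1$. Write $k=2r+1$, and let
\[
q_{2h}=M_b(h),\qquad q_{2h+1}=M_b(h+e^{i\pi/3}),\qquad 0\le h\le r.
\]
For an angle $\alpha$, define real numbers by
\[
e^{-i\alpha}(q_1-q_0)=\xi_1+i\big(\xi_1/\sqrt3+\mu_1\big),\qquad
e^{-i\alpha}(q_2-q_1)=\xi_2-i\big(\xi_2/\sqrt3+\mu_2\big).
\]
When $b=0$, we have $\mu_1=\frac2{\sqrt3}\sin(\frac\pi6-\alpha)$ and $\mu_2=\frac2{\sqrt3}\sin(\frac\pi6+\alpha)$. Under either hypothesis of the lemma, the intermediate value theorem gives $|\alpha|<\pi/6$ such that $(r+1)\mu_1=r\mu_2$ and $\xi_1,\xi_2,\mu_1>0$. Put
\[
\lambda_{2h}=\frac{h\mu_1}r,\qquad\lambda_{2h+1}=\frac{(r-h)\mu_1}r,\qquad S_h=q_h+(-1)^h\lambda_h\,ie^{i\alpha}.
\]
Then $S_0=q_0$, $S_k=q_k$, and the other $\lambda_h$ are positive. The sums $\lambda_{h-1}+\lambda_h$ alternate between $\mu_1$ and $\mu_2$. Hence the path $S_0S_1\dots S_k$ has directions $\alpha\pm\pi/6$ alternately. With the legs $S_hq_h$, it is a $k$-zigzag.

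Apply \eqref{alg} to its preimage under $M_b$, assigning to $S_h$ the triangle $q_{h-1}q_hq_{h+1}$. The legs contribute $0$. The inner edges satisfy \eqref{diff} with $l=0$, and $r$ of them have $\chi=1$ while $r-1$ have $\chi=-1$. By \eqref{max} and \eqref{term}, the length is $z_b(k,0,1)$. \qed

\subsection{Proof of Proposition \ref{class}}

Throughout, $\eps_0$ is as small as needed. Distinct points of $\Lambda_b$ are at distance at least $1-|b|$, so \eqref{short} forces $k\ge2$. Let $T=M_b^{-1}\T$, and let $\alpha$ be the angle of $\T$.

\emph{Step 1: $T$ is aligned.} The vectors $d_j=M_b^{-1}(e^{i\alpha}\nu_j)$ satisfy $N(d_j)=\frac2{\sqrt3}\cos\alpha+O(|b|)$. By Lemma \ref{crofton} and \eqref{short},
\[
k+m=|\T|\Big(\frac2{\sqrt3}\cos\alpha+O(|b|)\Big)\le k\big(\cos\alpha+O(|b|)\big).
\]
Hence $m=O(|b|k)$, $\alpha=O(|b|^{1/2})$ and $|\T|\ge k/2$. In particular $T$ is admissible and aligned.

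\emph{Step 2: the defects do not help.} Let
\[
Z_*=\frac{\sqrt3}2k+\frac{i\sigma}2\sum_ly_l(1-2b\omega^l).
\]
By Lemma \ref{formula}, $|Z(b)-Z_*|\le Cm\le C|b|k$. With \eqref{max}, this gives $\gamma:=\arg Z_*=O(|b|^{1/2})$. Therefore
\[
|\T|\ge\Re\big(e^{-i\gamma}Z(b)\big)\ge|Z_*|+\Big(\frac{\sqrt3}2-C|b|^{1/2}\Big)m\ge|Z_*|.
\]
By \eqref{short}, $Y>0$.

\emph{Step 3: one class dominates.} Put $g_l=-\sigma\Im(b\omega^l)\le G$ and $g=\sum y_lg_l/Y$. Then
\[
|Z_*|^2\ge\tfrac34k^2-\sqrt3\,kYg+\tfrac14Y^2(1-2|b|)^2
\ge\Big(\frac34-\frac{3g^2}{(1-2|b|)^2}\Big)k^2 .
\]
The first inequality and \eqref{short} show that $g>0$. The second then gives $g^2\ge\frac56(1-2|b|)^2G^2$, so $g\ge0.9\,G$.

The three numbers $g_l$ have the form $|b|\cos\phi_l$, with angles $\phi_l$ that differ by $120^\circ$. The largest, say $g_{l}$, is at least $0.9\cdot\frac{\sqrt3}2|b|$, so $|\phi_l|\le39^\circ$. The other two are at most $|b|\cos81^\circ\le0.2\,G$. Consequently $0.9\,Y\le y_l+0.2\,(Y-y_l)$, that is, $y_l\ge\frac78Y$. Now \eqref{count} gives
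\[
Y\le\tfrac43(1+Cm).
\]

\emph{Step 4: conclusion.} Suppose that $m\ge1$. Then $Y\le Cm$, and
\[
|\T|\ge\Re Z(b)\ge\frac{\sqrt3}2k-Y|b|+\Big(\frac{\sqrt3}2-C|b|\Big)m\ge\frac{\sqrt3}2k,
\]
contrary to \eqref{short}. Since $m$ is an integer, $m=0$. As $Y>0$, there is an inner edge and $k\ge3$. By Lemma \ref{runs}, $Y$ is an integer, so $Y=y_l=1$. Thus $k$ is odd, $\T$ is a $k$-zigzag, and $|\T|=|Z_*|=z_b(k,l,\sigma)$. \qed

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

With $g_l=-\sigma\Im(b\omega^l)$, we have
\[
\Big(\frac{z_b(k,l,\sigma)}k\Big)^2=\frac34-\frac{\sqrt3\,g_l}k+\frac{|1-2b\omega^l|^2}{4k^2}.
\]
For $g_l>0$, this quadratic in $1/k$ is least at $2\sqrt3\,g_l/|1-2b\omega^l|^2$. Restricting $k$ to odd integers changes its minimum by $O(|b|^4)$. Hence the minimum in \eqref{sb} is attained, and
\begin{equation}\label{exp}
s_b^2=\tfrac34-3G^2+O(|b|^3)<\tfrac34-\tfrac52G^2 .
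\end{equation}
A minimizer has $g_l=G+O(|b|^2)$, and therefore $k=1/(2\sqrt3\,G)+O(1)$.

\emph{Lower bound.} By Proposition \ref{class} and \eqref{exp}, every full Steiner tree with $k+1$ leaves in $\Lambda_b$ has length at least $s_bk$. Summing over the full components gives $\smt(X)\ge s_b(\#X-1)$.

\emph{Upper bound.} Take a minimizer in \eqref{sb}. By symmetry we may assume that $l=0$ and $\sigma=1$. Write $k=2r+1$, and use the zigzag on $q_0,\dots,q_k$ constructed in the proof of Lemma \ref{zig}. Consider the homomorphism
\[
\Lambda_b\to\Z/k\Z,\qquad M_b(x+ye^{i\pi/3})\mapsto x+(r+1)y .
\]
It is a bijection on $\{q_0,\dots,q_{k-1}\}$, and it sends $q_k$ to $0$. The translates of the zigzag by its kernel therefore cover $\Lambda_b$. They form infinite chains, in which the last point of one translate is the first point of the next.

Keep the translates contained in $Q_R$. There are at most $\#(\Lambda_b\cap Q_R)/k$ of them. The uncovered points and the ends of the resulting finite chains lie within distance $O_b(1)$ of $\partial Q_R$. Join them to $\partial Q_R$, and add $\partial Q_R$ itself. The result is a connected network of length at most $s_b\#(\Lambda_b\cap Q_R)+O_b(R)$. This proves Theorem \ref{main}.

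The expansion in Corollary \ref{cor} follows from \eqref{exp}. The ratios in \eqref{sb} accumulate only at $\sqrt3/2$. So, by Proposition \ref{class}, there is $c(b)>0$ such that every full component other than a minimizing zigzag has length at least $(s_b+c(b))k$. By the upper bound, the values of $k$ of these components add up to $O_b(R)$. \qed

\subsection{Proof of Theorem \ref{array}}

Let $e(x)=\frac12\big(\sqrt{3x^2+1}-\sqrt3\,x\big)$, which is positive and decreasing, and let $K=2v-1$. The value claimed in the even case is $\frac{\sqrt3}2(uv-1)+e(K)$. Note that $e(K)\le e(3)<0.05$.

\emph{Lower bound.} By Lemma \ref{crofton}, a full component $T$ with $k+1$ leaves has $|T|\ge\frac{\sqrt3}2(k+m)$. This settles the odd case. If $uv$ is even, some component has $k$ odd, and it suffices to prove that this component satisfies
\[
|T|-\tfrac{\sqrt3}2k\ge e(K).
\]
If $k=1$ or $|\alpha|=\pi/6$, then $|T|\ge k$, which is enough. Otherwise $T$ is admissible, and the inequality is clear if $m\ge1$.

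Suppose that $m=0$. By \eqref{max} and Lemma \ref{formula}, $|T|=\frac12\sqrt{3k^2+Y^2}$. By Lemma \ref{runs}, $Y$ is odd and equals the number of runs. A strip contains at most $2v$ points of $P_{u,v}$, so a run has at most $2v-3$ edges. Hence $k\le Y(2v-3)+2\le YK$, and
\[
|T|-\tfrac{\sqrt3}2k=Y\,e(k/Y)\ge e(K).
\]

\emph{Upper bound.} Write $(x,y)$ for $x+ye^{i\pi/3}$. Each of the triangles
\[
U_{x,y}=\{(x,y),(x+1,y),(x,y+1)\},\qquad D_{x,y}=\{(x+1,y),(x,y+1),(x+1,y+1)\}
\]
is spanned by a tree of length $\sqrt3$. Adding one that has exactly one vertex already connected costs $\sqrt3/2$ per new point.

If rows $0,\dots,y$ are connected, we can add two more rows in this way, using $D_{0,y}$ followed by $D_{0,y+1},\dots,D_{v-2,y+1}$. It remains to connect the first two or three rows.

If $uv$ is even, use the $K$-zigzag of Lemma \ref{zig} on rows $0$ and $1$. Its length is $\frac{\sqrt3}2K+e(K)$. When $u$ is odd, $v$ is even, and we add row $2$ with the triangles $D_{x,1}$ for even $x$.

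If $uv$ is odd, connect rows $0$, $1$ and $2$ with $U_{0,0},\dots,U_{v-2,0}$, then $D_{x,1}$ for even $x\le v-3$, and finally $D_{v-2,1}$. In both cases the total length is the one claimed. \qed

\end{document}
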